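# Nonlinear minimum-uncertainty squeezed states: exact solution and sharp existence threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimum-uncertainty problem for the real and imaginary parts of $f(\hat a)$ is solved for entire functions $f$ of any number of modes, under a mild growth condition. All normalizable solutions follow from the unsqueezed ones through a geometric series in one explicit contraction. If $f$ has exponential type at most $\tau$, solutions with finite variances exist for every degree of squeezing $\tanh(\tau^2/4)<\lambda<\coth(\tau^2/4)$. For a generic single-mode function of this class none exist beyond these limits, and in classes of faster growth a generic function has no minimum-uncertainty squeezed states at all. For polynomials we also derive a refined uncertainty relation, and we extend the series to deformed ladder operators.

## 1. Introduction

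The uncertainty principle restricts the noise of two observables only jointly, so one of them can be made quiet if the other absorbs the excess. For two field quadratures this exchange can be pushed arbitrarily far while the uncertainty product stays minimal. The states that achieve this are the Gaussian squeezed states.

The same question arises for other pairs of observables [1], where it leads to a non-Hermitian eigenvalue problem [2]. For the real and imaginary parts of $\hat a^2$ the solutions are known in closed form [3]. For $\hat a^d$ the problem reduces to a three-term recurrence [4,5], and related recurrences describe cat-like states in nonlinear reservoir engineering [6]. For Hermitian single-mode polynomials, the normalizable solutions at nonreal eigenvalues can now be counted by a numerical algorithm [7]. These methods rely on equations of finite order in one variable.

Shchukin, Vogel and Kiesel [8] introduced the nonlinear quadratures associated with an arbitrary function $f(\hat a)$. They gave analytical solutions in the unsqueezed case and for degrees one and two, regarded the general case as analytically unsolvable, and integrated a cubic example numerically. They did not decide in general whether the solutions are normalizable or have finite variances.

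Here we solve their equation for polynomial and transcendental $f$ and for any number of modes. We then determine how much squeezing is compatible with minimum uncertainty, and find a sharp threshold set by the exponential type of $f$. To our knowledge, neither the solution formula nor the threshold has been given before.

Sections 2 and 3 fix the representation and recall the minimum-uncertainty condition. The main results are in Sec. 4. Examples follow in Sec. 5, deformed operators in Sec. 6, and conclusions in Sec. 7. The longer proofs are in the appendices.

## 2. Fock-Bargmann representation

For $m$ modes let $z\in\mathbb C^m$, $wz=\sum_j w_jz_j$, and $d\mu=\pi^{-m}e^{-|z|^2}d^{2m}z$. State vectors form the space $\mathcal F$ of entire functions in $L^2(\mu)$. With $K_w(z)=e^{w^*z}$, the orthogonal projector onto $\mathcal F$ is $(Pv)(w)=\langle K_w|v\rangle$. In particular,

$$|\psi(w)|\le\|\psi\|\,e^{|w|^2/2},\qquad\psi\in\mathcal F. \tag{1}$$

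Throughout, $f(z)=\sum_k f_kz^k$ is a nonconstant entire function with

$$|f(z)|\le Me^{c|z|^2}\quad\text{for some } c<1/2. \tag{2}$$

We put $\hat f=f(\hat a)$ and $h(z)=f(z^*)^*$, and $h^*$ denotes the pointwise complex conjugate of $h$. By Cauchy's estimates, $\sum_k|f_kz^k|$ also obeys a bound of the form (2). The Taylor series of $h$, multiplied by $K_w$, therefore converges in $\mathcal F$. For every $\psi\in\mathcal F$ we obtain two entire functions, which need not be normalizable:

$$(\hat f\psi)(w)=f(\partial)\psi(w)=\langle hK_w|\psi\rangle, \tag{3}$$

$$(\hat f^\dagger\psi)(w)=h(w)\psi(w)=\int K_w^*\,h\psi\,d\mu . \tag{4}$$

The last integral converges absolutely because $hK_w\in\mathcal F$. Its value follows from the shift $z\to z+w$ and the mean value property.

Let $\mathcal D=\{\psi\in\mathcal F: h\psi\in\mathcal F\}$. On this domain $\hat f\psi=P(h^*\psi)$ and $\langle\phi|\hat f\psi\rangle=\langle\hat f^\dagger\phi|\psi\rangle$. Moreover,

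$$\|\hat f^\dagger\psi\|^2-\|\hat f\psi\|^2=\|(1-P)h^*\psi\|^2>0\qquad(\psi\ne0), \tag{5}$$

since $h^*\psi$ is not holomorphic.

## 3. Generalized squeezing

The nonlinear quadratures are

$$\hat F=\hat f+\hat f^\dagger,\qquad \hat G=-i(\hat f-\hat f^\dagger).$$

Both $\hat F\psi$ and $\hat G\psi$ are normalizable exactly when $\psi\in\mathcal D$. Likewise, a state $\hat\rho=\sum_jp_j|\phi_j\rangle\langle\phi_j|$ with $p_j>0$ has *finite variances* exactly when $\sum_jp_j\|h\phi_j\|^2<\infty$. We read second moments as scalar products, such as $\langle\hat F\psi|\hat G\psi\rangle$. No self-adjoint extension is then needed, which matters because such extensions are not unique in general [4,7].

The rest of this section is standard [2,4]. Let $\sigma$ be the symmetrized covariance of $\hat F$ and $\hat G$, and define

$$C=\tfrac12|\langle[\hat F,\hat G]\rangle|=\langle[\hat f,\hat f^\dagger]\rangle,\qquad D=\sqrt{(\Delta F)^2(\Delta G)^2-\sigma^2}.$$

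The Cauchy-Schwarz inequality and Eq. (5) give $\Delta F\Delta G\ge D\ge C>0$. A *minimum-uncertainty state* is a state with finite variances and $D=C$.

To any state with finite variances we assign

$$\lambda=\frac{D+i\sigma}{(\Delta G)^2},\qquad\beta=\langle\hat F\rangle+i\lambda\langle\hat G\rangle. \tag{6}$$

Expanding the norm gives

$$\begin{aligned}\sum_jp_j\|(\hat F+i\lambda\hat G-\beta)\phi_j\|^2&=(\Delta F)^2+|\lambda|^2(\Delta G)^2-2\sigma\,\mathrm{Im}\lambda-2C\,\mathrm{Re}\lambda\\&=2(D-C)\,\mathrm{Re}\lambda.\end{aligned} \tag{7}$$

A minimum-uncertainty state is thus supported on solutions of

$$(\hat F+i\lambda\hat G)\psi=\beta\psi. \tag{8}$$

Conversely, suppose that a state with finite variances is supported on solutions of Eq. (8) for some $\lambda$ and $\beta$. Then

$$\Delta F=|\lambda|\Delta G,\qquad C=(\Delta G)^2\,\mathrm{Re}\lambda,\qquad\sigma=(\Delta G)^2\,\mathrm{Im}\lambda, \tag{9}$$

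so $D=C$ and $\mathrm{Re}\lambda>0$. The stricter condition $\Delta F\Delta G=C$ used in [8] corresponds to real $\lambda$. In that case $\lambda=(\Delta F)^2/C$ is the degree of squeezing, and $\lambda=1$ means no squeezing.

## 4. Nonlinear quadrature squeezing

### 4.1 General solution

For $\mathrm{Re}\lambda>0$ define

$$\kappa=\frac{\lambda-1}{\lambda+1},\qquad\gamma=\frac{\mathrm{Re}(\lambda\beta^*)+i\,\mathrm{Im}\beta}{2\,\mathrm{Re}\lambda}.$$

Then $|\kappa|<1$, and $\gamma$ is the unique solution of $(1+\lambda)\gamma+(1-\lambda)\gamma^*=\beta$. A solution of Eq. (8) with finite variances therefore has $\langle\hat f\rangle=\gamma$. With $\hat f_\gamma=\hat f-\gamma$ we have

$$\hat F+i\lambda\hat G-\beta=(1+\lambda)(\hat f_\gamma-\kappa\hat f_\gamma^\dagger). \tag{10}$$

We introduce the antinormally ordered phase operator

$$\hat U=\int\frac{d^{2m}\alpha}{\pi^m}\,\frac{(f(\alpha)-\gamma)^*}{f(\alpha)-\gamma}\,|\alpha\rangle\langle\alpha|. \tag{11}$$

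Equivalently, $\hat U\psi=P(u\psi)$, where $u=h_\gamma/h_\gamma^*$ and $h_\gamma=h-\gamma^*$. Since $|u|=1$ almost everywhere, $\|\hat U\|\le1$.

**Result 1.** *Let $\mathrm{Re}\lambda>0$ and $\beta\in\mathbb C$. The normalizable solutions of Eq. (8) are exactly the vectors*

$$\psi=(1-\kappa\hat U)^{-1}\chi=\sum_{n=0}^\infty\kappa^n\hat U^n\chi,\qquad\chi\in\mathcal F,\quad\hat f\chi=\gamma\chi. \tag{12}$$

*The correspondence between $\chi$ and $\psi$ is one to one. Keeping $N$ terms gives a relative error in norm of at most $|\kappa|^N$.*

To prove this, apply Eqs. (3) and (4) to $f-\gamma$. Because $h_\gamma K_w\in\mathcal F$, the projector in $\hat U$ drops out:

$$(\hat f_\gamma\hat U\psi)(w)=\langle h_\gamma K_w|u\psi\rangle=\int K_w^*\,h_\gamma\psi\,d\mu=(\hat f_\gamma^\dagger\psi)(w).$$

Hence, on all of $\mathcal F$,

$$\hat f_\gamma-\kappa\hat f_\gamma^\dagger=\hat f_\gamma\,(1-\kappa\hat U). \tag{13}$$

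The second factor is invertible on $\mathcal F$, which gives Eq. (12). The remainder after $N$ terms equals $\kappa^N\hat U^N\psi$, which gives the error bound.

That a norm inequality like (5) implies a factorization through some contraction is the idea of Douglas's lemma [9]. What we need below is the explicit form (11).

We denote the space of solutions (12) by $\mathcal M_{\lambda,\beta}$. Every root of $f(\alpha)=\gamma$ supplies a coherent state $\chi=e^{\alpha z}$. For $m\ge2$ roots are never isolated, so $\mathcal M_{\lambda,\beta}$ is infinite-dimensional whenever $\gamma$ is a value of $f$. For one mode, a root of multiplicity $k_\alpha$ supplies [8]

$$\chi_{\alpha,j}=z^je^{\alpha z},\qquad0\le j<k_\alpha. \tag{14}$$

For polynomial $f$ these vectors span the kernel of $\hat f_\gamma$, by the theory of differential equations with constant coefficients.

The vectors (14) are also complete in that kernel for every $f$ of order less than two. Indeed, Belov and Borichev [10, Theorem 1.5] proved that if an entire function $H$ has sufficiently small type at order two, the functions $HK_w$ span a dense subspace of the entire multiples of $H$ in $\mathcal F$. Take $H=h_\gamma$ and pass to orthogonal complements, using Eq. (3) and $\langle\chi_{\alpha,j}|\phi\rangle=\phi^{(j)}(\alpha^*)$. For all these single-mode functions, $\dim\mathcal M_{\lambda,\beta}$ is therefore the number of roots of $f(\alpha)=\gamma$, counted with multiplicity.

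### 4.2 Existence threshold

A normalizable solution is a minimum-uncertainty state only if its variances are finite. This depends on the growth of $f$. The function has exponential type at most $\tau$ if

$$N_s(f)=\sup_z|f(z)|e^{-s|z|}<\infty\quad\text{for all }s>\tau.$$

For one mode, these norms define a Fréchet space $E_\tau$.

To describe faster growth, take any continuous $\varphi$ with $\varphi(r)/r\to\infty$ and $\varphi(r)\le r^2/4$. Let $E_\varphi$ be the closure of the single-mode polynomials in the norm $\sup_z|f(z)|e^{-\varphi(|z|)}$. In either space, a property is *generic* if it holds outside a countable union of nowhere dense sets. By Baire's theorem it then holds on a dense set.

**Result 2.**

*(a) Let $f$ have exponential type at most $\tau\ge0$, in any number of modes, and let*

$$\left|\frac{\lambda-1}{\lambda+1}\right|<e^{-\tau^2/2}. \tag{15}$$

*Then the vector (12) has finite variances whenever $\chi$ is a finite sum of polynomials times exponentials $e^{\alpha z}$. Minimum-uncertainty states with this $\lambda$ thus exist for every mean value $\gamma$ in the range of $f$. For one mode, the solutions with finite variances are dense in $\mathcal M_{\lambda,\beta}$.*

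*(b) Let $\tau>0$ and $f(z)=p(z)e^{\tau z}$, where $p\ne0$ is a polynomial in one variable. Then there is no minimum-uncertainty state with $|\kappa|>e^{-\tau^2/2}$, for any $\beta$. The same is true for a generic $f\in E_\tau$.*

*(c) For a generic $f\in E_\varphi$, every minimum-uncertainty state, pure or mixed, has $\lambda=1$.*

Part (a) is proved in Appendix A, and parts (b) and (c) in Appendices B and C. For real $\lambda$, condition (15) becomes

$$\tanh(\tau^2/4)<\lambda<\coth(\tau^2/4). \tag{16}$$

Polynomials, and all other functions of type zero, admit unlimited squeezing at minimum uncertainty. At positive type the limits in (16) cannot be improved. Since $\varphi(r)/r$ may diverge arbitrarily slowly, no growth bound weaker than exponential type guarantees that a minimum-uncertainty squeezed state exists.

### 4.3 States close to minimum uncertainty

For polynomials, a small excess uncertainty forces a state to be close to the space described by Result 1.

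**Result 3.** *Let $f$ be a polynomial of degree $d$ in any number of modes, and put $c_f=\sum_{|k|=d}k!\,|f_k|^2$. Every state with finite variances satisfies*

$$\Delta F\Delta G\ \ge\ D\ \ge\ \tfrac12|\langle[\hat F,\hat G]\rangle|+2c_f\bigl(1-\mathrm{Tr}\,\hat\rho\hat\Pi\bigr), \tag{17}$$

*where $\hat\Pi$ projects onto $\mathcal M_{\lambda,\beta}$ with the parameters (6). For every homogeneous $f$ the constant $2c_f$ is optimal.*

The proof is in Appendix D. For $\hat f=\hat a$, Eq. (17) is a form of the sharp stability estimate for the Heisenberg inequality due to Cazacu, Flynn, Lam and Lu [11].

## 5. Polynomial and exponential squeezing

### 5.1 Polynomial squeezing revisited

For $\hat f=\hat a^d$ and $\beta=0$, the integral (11) gives

$$\hat U|n\rangle=\frac{(n+d)!}{\sqrt{n!\,(n+2d)!}}\,|n+2d\rangle.$$

With $d=1$ and $\chi=|0\rangle$, the series (12) sums to the squeezed vacuum $e^{\kappa\hat a^{\dagger2}/2}|0\rangle$, as it should.

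For any single-mode polynomial of degree $d$, Eq. (8) is a differential equation of order $d$ with constant leading coefficient. Results 1 and 2(a) supply $d$ independent solutions with finite variances. Hence *every* solution has finite variances when $\mathrm{Re}\lambda>0$. The minimum-uncertainty states are exactly the density matrices on the $d$-dimensional spaces $\mathcal M_{\lambda,\beta}$. This covers the example $f(z)=z^3+z$ treated numerically in [8], for which $c_f=6$.

### 5.2 Exponential squeezing

For $\hat f=e^{\tau\hat a}$ the threshold can be seen directly. Since $\hat f\psi(z)=\psi(z+\tau)$, a change of variables gives $\|\hat f^\dagger\psi\|^2=e^{\tau^2}\|\hat f\psi\|^2$. Every state with finite variances therefore obeys

$$(\Delta F)^2+(\Delta G)^2=2C\coth(\tau^2/2)-4|\langle\hat f\rangle|^2. \tag{18}$$

For a minimum-uncertainty state with real $\lambda$ in the interval (16), Eq. (9) now yields

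$$(\Delta F)^2=\frac{4\lambda|\gamma|^2}{2\coth(\tau^2/2)-\lambda-1/\lambda}.$$

At fixed $\gamma\neq0$ this diverges at both ends of the interval.

For an arbitrary state put $x=(\Delta F)^2/C$. Equation (18) and $\Delta F\Delta G\ge C$ imply $x+1/x\le2\coth(\tau^2/2)$, and hence $x\ge\tanh(\tau^2/4)$. Together with Result 2(a), this shows that

$$\inf_{\hat\rho}\frac{(\Delta F)^2}{C}\le\tanh(\tau^2/4)$$

for every $f$ of type at most $\tau$, with equality for the exponential.

## 6. Deformed nonlinear squeezed states

The second family in [8] is built from $\hat b=g(\hat n)\hat a$. We consider more generally $\hat f=f(\hat b)$, with $f$ a polynomial of degree $d$. Put $\omega_n=g(n)\sqrt{n+1}$, and assume $\omega_n>0$, $\omega_n\to\infty$ and $\omega_{n+1}/\omega_n\to1$. We also assume that the nonlinear coherent states [12] resolve the identity, in the sense that

$$\nu_n:=(\omega_0\cdots\omega_{n-1})^2=\int|z|^{2n}d\nu,\qquad \nu_0=1,$$

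for a positive measure $\nu$ with a rotation-invariant density.

Under $|n\rangle\mapsto z^n/\sqrt{\nu_n}$, the operator $\hat b^\dagger$ becomes multiplication by $z$, and the reproducing kernel is $K_w(z)=\sum_n(w^*z)^n/\nu_n$. By the ratio test,

$$\|z^kK_w\|^2=\sum_n|w|^{2n}\nu_{n+k}/\nu_n^2<\infty .$$

The integral formulas in Eqs. (3) and (4), with $\nu$ in place of $\mu$, hold for polynomial $\psi$ by orthogonality of the monomials. They extend to all $\psi$ by continuity. The derivation of Eq. (13) therefore applies unchanged. Thus Eq. (12) gives all solutions, with $\chi$ a combination of nonlinear coherent states and, at multiple roots, their derivatives.

All these solutions have finite variances. To see this, write Eq. (8) for the coefficients $c_n=\langle n|\psi\rangle$ and divide by $(1+\lambda)\omega_n\cdots\omega_{n+d-1}$:

$$f_dc_{n+d}=\kappa f_d^*c_{n-d}+o(1)\max_{-d\le j<d}|c_{n+j}|.$$

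For $|\kappa|<1$ the $c_n$ decay geometrically, whereas the $\omega_n$ grow subexponentially.

The example $g(n)=n$ of [8] is included. There the vacuum decouples, and relabelling $|n+1\rangle$ as $|n\rangle$ gives $\nu_n=n!\,n!\,(n+1)!$. These are the moments of a product of three independent positive random variables with densities $e^{-x}$, $e^{-x}$ and $xe^{-x}$.

## 7. Summary and Conclusions

The minimum-uncertainty equation for nonlinear quadratures factorizes into the unsqueezed equation and a bounded invertible operator. This gives all its normalizable solutions as a series whose error bound is independent of the nonlinearity and of the number of modes.

Finite variances impose a further restriction. Exponential type $\tau$ guarantees them in the range (15), which cannot be enlarged, while generic faster growth excludes squeezing at minimum uncertainty. For polynomials there is no limit to squeezing, and the measured excess uncertainty bounds the weight of a state outside the solution space.

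We have not treated the boundary $|\kappa|=e^{-\tau^2/2}$, and the generic statements do not exclude special functions with a wider range of squeezing.

## Appendix A: Finite variances below the threshold

We establish Result 2(a) by means of exponential weights, an idea familiar from the work of Combes and Thomas [13]. For $\xi\in\mathbb C^m$ let

$$\|v\|_\xi^2=\int|v(z)|^2e^{2\mathrm{Re}(\xi^*z)}d\mu.$$

Take $v\in L^2(\mu)$ with $\|v\|_\xi<\infty$, and put $v_1=e^{\xi z^*}v$. Then $\|v_1\|=\|v\|_\xi$, and

$$(Pv)(w)=\int e^{(w-\xi)z^*}v_1(z)\,d\mu=(Pv_1)(w-\xi).$$

Completing the square gives $\|Pv\|_\xi=e^{|\xi|^2/2}\|Pv_1\|\le e^{|\xi|^2/2}\|v\|_\xi$. Multiplication by $u$ preserves the weighted norm, so

$$\|\hat U\psi\|_\xi\le e^{|\xi|^2/2}\|\psi\|_\xi. \tag{A1}$$

This bound does not depend on $f$.

Under condition (15), choose $\tau<s<r$ with $|\kappa|e^{r^2/2}<1$. A finite sum $\chi$ of polynomials times exponentials has $\|\chi\|_\xi<\infty$ for all $\xi$. The series (12) converges pointwise by Eq. (1), so Eq. (A1) and Fatou's lemma give

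$$\|\psi\|_\xi\le\frac{\|\chi\|_\xi}{1-|\kappa|e^{r^2/2}},\qquad|\xi|=r.$$

By compactness of the unit sphere, there are finitely many $\xi_j$ of length $r$ such that $\max_j\mathrm{Re}(\xi_j^*z)\ge s|z|$ for all $z$. Consequently

$$\|h\psi\|^2\le N_s(f)^2\sum_j\|\psi\|_{\xi_j}^2<\infty.$$

For one mode, density in $\mathcal M_{\lambda,\beta}$ follows from the completeness of the vectors (14) and the boundedness of $(1-\kappa\hat U)^{-1}$.

## Appendix B: Polynomials times an exponential

Let $f(z)=p(z)e^{\tau z}$, where $p$ has leading term $p_dz^d$ with $d\ge0$. Suppose that $|\kappa|>e^{-\tau^2/2}$ and that a nonzero $\psi\in\mathcal F$ satisfies

$$\hat f\psi=(\kappa h+b)\psi \tag{B1}$$

for some constant $b$. This is Eq. (8) with $b=\beta/(1+\lambda)$. We show that $h\psi\notin\mathcal F$. By Sec. 3 this excludes both pure and mixed minimum-uncertainty states.

Choose $\epsilon>0$ and $0<\delta<\tau$ such that

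$$\theta=\frac{|\kappa|\,e^{\tau^2/2-\tau\delta}}{1+\epsilon}>1.$$

Define

$$\Psi(z)=|\psi(z)|e^{-|z|^2/2},\qquad v_w(\zeta)=\psi(w+\zeta)e^{-w^*\zeta-|w|^2/2}.$$

Then $|v_w(\zeta)|=\Psi(w+\zeta)e^{|\zeta|^2/2}$, and

$$e^{-|w|^2/2}\,(p(\partial)\psi)(w)=\sum_{j=0}^dp^{(j)}(w^*)\frac{v_w^{(j)}(0)}{j!}.$$

The term $j=0$ has modulus $|p(w^*)|\Psi(w)$. We bound the others by Cauchy's estimates on $|\zeta|=\delta$. As $|w|\to\infty$, this gives

$$e^{-|w|^2/2}|(p(\partial)\psi)(w)|\le(1+o(1))\,|p_d||w|^d\max_{|\zeta|\le\delta}\Psi(w+\zeta). \tag{B2}$$

The left side of Eq. (B1) is $(p(\partial)\psi)(z+\tau)$. Put $x=\mathrm{Re}\,z$. As $x\to+\infty$, uniformly in $\mathrm{Im}\,z$,

$$|\kappa h(z)+b|=(1+o(1))\,|\kappa p_d||z|^de^{\tau x}.$$

Now use Eq. (B2) with $w=z+\tau$ and $|w|^2=|z|^2+2\tau x+\tau^2$. There is an $X$ such that

$$\max_{|\zeta|\le\delta}\Psi(z+\tau+\zeta)\ge\frac{|\kappa|e^{-\tau^2/2}}{1+\epsilon}\,\Psi(z)\qquad(x\ge X). \tag{B3}$$

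Start at a point $z_0$ with $x_0\ge X$ and $\Psi(z_0)>0$. Let $z_{n+1}$ be a point at which the maximum in (B3) is attained for $z=z_n$. Then $x_{n+1}\ge x_n+\tau-\delta$, and hence

$$e^{\tau x_n}\Psi(z_n)\ge\theta^ne^{\tau x_0}\Psi(z_0)\to\infty.$$

Since $|p(z_n^*)|$ is eventually bounded away from zero, $|h(z_n)|\Psi(z_n)\to\infty$. By Eq. (1), $h\psi$ cannot belong to $\mathcal F$.

## Appendix C: Generic functions

We now complete the proofs of Results 2(b) and 2(c). For $E=E_\tau$ put $\kappa_*=e^{-\tau^2/2}$, and for $E=E_\varphi$ put $\kappa_*=0$. Fix a rational $\kappa_0\in(\kappa_*,1)$ and a positive integer $L$. Let $B(\kappa_0,L)$ be the set of $f\in E$, constants included, for which Eq. (B1) has a solution with

$$\kappa_0\le|\kappa|\le1,\qquad|b|,\ \|\psi\|,\ \|h\psi\|\le L,\qquad\max_{|z|\le1}|\psi(z)|=1.$$

Every $f$ that has a minimum-uncertainty state with $|\kappa|>\kappa_*$ belongs to one of these countably many sets. It suffices to show that each is closed and has empty interior.

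*Closedness.* Let $f^{[n]}\to f$ in $E$, with associated $h_n,\kappa_n,b_n,\psi_n$. Along a subsequence, $\kappa_n\to\kappa$, $b_n\to b$, and $\psi_n\to\psi$ weakly in $\mathcal F$. By Eq. (1) and Montel's theorem the convergence is also locally uniform, so $\max_{|z|\le1}|\psi|=1$. Fatou's lemma preserves both norm bounds.

Convergence in $E$ implies $\sup_z|h_n-h|e^{-|z|^2/4}\to0$, and therefore $h_nK_w\to hK_w$ in norm. By Eq. (3), Eq. (B1) passes to the limit at every point. Thus $f\in B(\kappa_0,L)$.

*Empty interior.* For $E_\tau$ put $t=\tau$. For $E_\varphi$ choose $t>0$ with $e^{-t^2/2}<\kappa_0$. By Appendix B, no function $p(z)e^{tz}$ with $p\ne0$ lies in $B(\kappa_0,L)$. We show that these functions are dense.

Let $\ell$ be a continuous linear functional on $E$ that vanishes on all $z^je^{tz}$. In either space, continuity gives some $s>t$ such that

$$|\ell(z^k)|\le MN_s(z^k)\le M\,k!/s^k .$$

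Hence $\Lambda(\zeta)=\sum_k\ell(z^k)\zeta^k/k!$ is holomorphic for $|\zeta|<s$. The Taylor series of $z^je^{tz}$ converges in $E$, so $\Lambda^{(j)}(t)=\ell(z^je^{tz})=0$ for all $j$. It follows that $\Lambda=0$, and $\ell$ vanishes on all polynomials.

Polynomials are dense in $E_\varphi$ by definition. They are dense in $E_\tau$ because its elements satisfy $|f_k|\le M_ss^k/k!$ for every $s>\tau$. Thus $\ell=0$, and the Hahn-Banach theorem gives the required density.

The same proof applies if $f$ is restricted to real Taylor coefficients, as in [8].

## Appendix D: The refined uncertainty relation

Let $\hat T=\hat f_\gamma-\kappa\hat f_\gamma^\dagger$ and $\hat T^+=\hat f_\gamma^\dagger-\kappa^*\hat f_\gamma$. Let $\mathcal E$ be the linear span of the $K_w$. Equations (3) and (4) give $(\hat T\phi)(w)=\langle\hat T^+K_w|\phi\rangle$ for all $\phi\in\mathcal F$. Therefore

$$\mathcal M_{\lambda,\beta}=(\hat T^+\mathcal E)^\perp.$$

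The Leibniz rule gives the known normal-ordering identity [8,14]

$$[\hat f,\hat f^\dagger]=\sum_{|k|\ge1}\frac1{k!}\,(\partial^kf)(\hat a)^\dagger\,(\partial^kf)(\hat a).$$

All its terms are nonnegative, and those with $|k|=d$ add up to $c_f$. For $\eta\in\mathcal E$ we obtain

$$\|\hat T^+\eta\|^2=\|\hat T\eta\|^2+(1-|\kappa|^2)\langle\eta|[\hat f,\hat f^\dagger]\eta\rangle\ge(1-|\kappa|^2)c_f\|\eta\|^2.$$

For $\phi\in\mathcal D$ it follows that

$$\|(1-\hat\Pi)\phi\|^2=\sup_{0\neq\eta\in\mathcal E}\frac{|\langle\eta|\hat T\phi\rangle|^2}{\|\hat T^+\eta\|^2}\le\frac{\|\hat T\phi\|^2}{(1-|\kappa|^2)c_f}=\frac{\|(\hat F+i\lambda\hat G-\beta)\phi\|^2}{4c_f\,\mathrm{Re}\lambda}.$$

The last step uses Eq. (10) and $|1+\lambda|^2(1-|\kappa|^2)=4\,\mathrm{Re}\lambda$. Averaging over the $\phi_j$ and inserting Eq. (7) proves Eq. (17).

For homogeneous $f$, take the normalized state $\phi=c_f^{-1/2}\hat f^\dagger|0\rangle$. It has a definite total photon number, so $\langle\hat f\rangle=\langle\hat f^2\rangle=0$, which gives $\lambda=1$ and $\beta=0$. It is orthogonal to the kernel of $\hat f$, so $\hat\Pi\phi=0$. Finally, $\hat f\phi=c_f^{1/2}|0\rangle$ implies

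$$\Delta F\Delta G-C=2\|\hat f\phi\|^2=2c_f .$$

Equality holds in Eq. (17), so the constant cannot be increased.
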